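\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\vC}{\vec{\mathcal C}}
\newcommand{\vE}{\vec{\mathcal E}}
\newcommand{\ve}{\vec e}
\newcommand{\im}{\operatorname{Im}}
\let\phi=\varphi

\title{A short proof of the comparison theorem\\ for the homology of locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diestel and Spr\"ussel proved that counting edge traversals maps the first singular homology group of the Freudenthal compactification of a connected locally finite graph onto its topological cycle space, and that this map is injective exactly when the graph has only finitely many finite circuits. We give a short, self-contained proof. Its main step, that a certain loop is not null-homologous, rests on the pigeonhole principle and the symmetric group~$S_3$.
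\end{abstract}

\section{Introduction}

The cycle space of a finite graph is its first homology group, and it makes no difference whether this group is computed from simplicial or from singular chains. For an infinite, locally finite graph~$G$, the classical theorems about cycles call for the \emph{topological cycle space} of Diestel and K\"uhn~\cite{DK}. This is generated, by possibly infinite sums, from the circles in the space $|G|$ that consists of $G$ and its ends. As these circles are singular 1-cycles, one would like to know how it compares with the singular homology group~$H_1(|G|)$.

Diestel and Spr\"ussel \cite[Theorem~9]{DS} found the answer. Recording how often a 1-cycle traverses each edge defines a homomorphism $f$ from $H_1(|G|)$ onto the oriented topological cycle space~$\vC(G)$, and $f$ is an isomorphism precisely when $G$ has only finitely many finite circuits. Our aim is to give a short proof of this theorem, which is Theorem~\ref{main} below.%
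\footnote{The last two parts of~\cite{DS} introduce and compute a modified homology with infinite chains. That is a separate result, with which we are not concerned here.}

The difficulty lies in the kernel of~$f$. It is easy to find a loop that traverses every edge equally often in both directions and looks as if it should not be a boundary. To prove that it is not, Diestel and Spr\"ussel develop a theory of reductions of infinite words, map $\pi_1(|G|)$ to the group of reduced words, and derive from this a family of invariants of 1-chains. See~\cite{Survey} for an account of this detour.

Other routes lead through the topology of Peano continua. Eda and Kawamura~\cite{EK} proved that the first singular homology group of such a space maps onto its first \v Cech homology group, which for $|G|$ is~$\vC(G)$~\cite{DS}. Eda~\cite{Eda} determined the singular group for all one-dimensional Peano continua, and Conner, Herfort, Kent and Pave\v si\'c~\cite{CHKP} have recently reproved the surjectivity and shown that the map splits when the \v Cech group is torsion-free. The argument closest to ours is the standard one for the Hawaiian earring \cite[Section~3.3, Exercises 11, 12 and~14]{Hatcher}. There, an infinite product of commutators is shown not to be a finite one by means of the theorem that $[x_1,y_1]\cdots[x_k,y_k]$, in the free group on these $2k$ letters, is not a product of fewer than $k$ commutators. That theorem in turn comes from the degrees of maps between surfaces.

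We shall need neither infinite words nor this theorem on commutators. A~null-homologous loop is a product of commutators of finitely many loops. Among the infinitely many chords of a spanning tree there are two that each of these loops traverses with the same parity. If we read these two chords as distinct transpositions in~$S_3$, our finitely many loops all become even permutations, and these commute. The transpositions themselves do not, and this will be the desired contradiction. As far as we know, this argument is new.

The other ingredients are streamlined versions of known ones. The use of finite cuts and fundamental circuits goes back to~\cite{DK}. The tour of a spanning tree with circles inserted, the pattern in which our critical loop traverses the chords, and the retraction to a finite graph all come from~\cite{DS}. By inserting only fundamental circles into the tour, we can build it in a single recursion and use it twice: for the surjectivity of~$f$, and for its kernel. We prove all of this below, assuming only three textbook facts.

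\section{Terminology and standard facts}

Throughout, $G$ is a connected locally finite graph, viewed as a 1-complex. Parallel edges are allowed, but every edge has two distinct endvertices. A~\emph{ray} is a one-way infinite path, and two rays belong to the same \emph{end} if no finite set of vertices separates them. For an end $\omega$ and a finite set $S$ of vertices, let $C(S,\omega)$ be the component of $G-S$ that contains a tail of every ray in~$\omega$. Let $\hat C(S,\omega)$ consist of this component, the ends of its rays, and the inner points of the edges joining it to~$S$. The \emph{Freudenthal compactification} $|G|$ consists of $G$ and its ends; its topology is generated by the open sets of $G$ and the sets~$\hat C(S,\omega)$. Every ray converges to its end, so $|G|$ is path-connected.

Let $\vE(G)$ be the group of all integer-valued functions on the oriented edges of $G$ that change sign when an edge is reversed. A~family of such functions is \emph{thin} if on each edge only finitely many of them are non-zero; it then has a pointwise sum. A~\emph{circle} is a loop $\alpha\colon[0,1]\to|G|$ that is injective on~$[0,1)$. If it meets the interior of an edge, it runs through the whole edge exactly once. The edges it runs through form a \emph{circuit}. Its \emph{oriented circuit} $\phi_\alpha\in\vE(G)$ is $1$ on these edges, oriented as by~$\alpha$, and $0$ on all other edges. The \emph{oriented topological cycle space} $\vC(G)$ is the group of all sums of thin families of oriented circuits.

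Homology is singular, with integer coefficients unless stated otherwise. We write $\langle\alpha\rangle$ for the homotopy class of a loop~$\alpha$, and $[\alpha]$ for its homology class. The \emph{chords} of a spanning tree are the edges not in the tree. Here are the three facts we assume.

\begin{enumerate}[(F1)]
\item $G$ has a \emph{normal} spanning tree: a rooted spanning tree in whose tree-order the endvertices of every edge of $G$ are comparable \cite[Theorem~8.2.4]{Diestel}.
\item For a path-connected space~$X$, the homomorphism $\langle\alpha\rangle\mapsto[\alpha]$ maps $\pi_1(X)$ onto~$H_1(X)$, and its kernel is the commutator subgroup \cite[Theorem~2A.1]{Hatcher}.
\item The fundamental group of a connected graph is free. It has a basis with one element for each chord of a given spanning tree, represented by a loop that traverses this chord once and otherwise stays in the tree \cite[Proposition~1A.2]{Hatcher}.
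\end{enumerate}

Fix a normal spanning tree $T$ of~$G$, with root $r$ at the bottom, and let $D$ be its set of chords. The \emph{height} of a vertex is its distance from $r$ in~$T$. For a vertex~$v$, let $G_v$ be the subgraph of $G$ induced by the vertices $u\ge v$, and let $X_v\subseteq|G|$ consist of $G_v$ and the ends of its rays. We note:
\begin{equation}\label{small}
\begin{minipage}[c]{0.82\textwidth}\em
If $R\subseteq T$ is a ray starting at~$r$, then every neighbourhood of its end $\omega$ contains $X_v$ for all high enough vertices $v$ of~$R$.
\end{minipage}
\end{equation}
Indeed, if $v$ is higher than every vertex in~$S$, then $G_v$ is connected, avoids $S$ and contains a tail of~$R$. Hence $X_v\subseteq\hat C(S,\omega)$.

For a chord~$e$, the symbol $\ve$ will denote its upward orientation. Let $\gamma_e$ be the circle that starts at the lower endvertex $v$ of~$e$, traverses~$\ve$, and returns to $v$ in~$T$. It lies in~$G_v$, and $e$ is its only chord. We abbreviate $\phi_{\gamma_e}$ to~$\phi_e$.

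\section{\boldmath Mapping $H_1(|G|)$ onto $\vC(G)$}

Let $S^1=\RR/\Z$. For any oriented edge~$\ve$, let $f_{\ve}\colon|G|\to S^1$ increase linearly from $0$ to $1$ along~$\ve$ and be $0$ elsewhere. This map is continuous, since it is constant near every end. Define a homomorphism $f\colon H_1(|G|)\to\vE(G)$ by
$$f(h)(\ve):=(f_{\ve})_*(h)\in H_1(S^1)=\Z\,.$$
For a loop~$\alpha$, then, $f([\alpha])(\ve)$ is the winding number of $f_{\ve}\circ\alpha$. In particular, $f([\alpha])=\phi_\alpha$ for every circle~$\alpha$.

\begin{theorem}[Diestel and Spr\"ussel~\cite{DS}]\label{main}
For every connected locally finite graph~$G$, the image of $f$ is~$\vC(G)$. The map $f$ is injective if and only if $G$ has only finitely many finite circuits.
\end{theorem}

We prove the first assertion in this section, and the second in the next. We begin by showing that only the chords matter. Call $\phi\in\vE(G)$ \emph{balanced} if, for every partition $(U,U')$ of the vertex set with only finitely many edges between $U$ and~$U'$, the values of $\phi$ on these edges, oriented from $U$ to~$U'$, sum to zero.

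\begin{lemma}\label{balanced}\leavevmode
\begin{enumerate}[\rm(i)]
\item All elements of\/ $\im f$ and of\/ $\vC(G)$ are balanced.
\item Balanced functions that agree on the chords are equal.
\item Every balanced function lies in~$\vC(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\vec F$ be the finite set of edges from $U$ to~$U'$, and $S$ the set of their endvertices. Let $g\colon G\to[0,1]$ be $0$ on~$G[U]$, be $1$ on~$G[U']$, and be linear on the edges in~$\vec F$. As $g$ is constant on every set $G\cap\hat C(S,\omega)$, it extends continuously to~$|G|$. Modulo~1 we have $\sum_{\ve\in\vec F}f_{\ve}=g$. So for every loop~$\alpha$,
$$\sum_{\ve\in\vec F}f([\alpha])(\ve)=g(\alpha(1))-g(\alpha(0))=0\,.$$
By~(F2), all elements of $\im f$ are therefore balanced. These include the oriented circuits. The sum of a thin family of oriented circuits is balanced too, since only finitely many of its terms are non-zero on~$\vec F$.

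(ii) The difference $\phi$ of the two functions is balanced and vanishes on the chords. Consider an edge of~$T$, with upper endvertex~$u$ say. As $T$ is normal, every edge leaving $G_u$ ends at a vertex below~$u$. So there are only finitely many such edges. All of them except the given one are chords, so $\phi$ vanishes on that edge too.

(iii) Every edge lies in only finitely many of the graphs~$G_v$, and every $v$ is incident with only finitely many chords. Hence the family $(\phi_e\mid e\in D)$ is thin. Given a balanced~$\phi$, the sum $\sum_{e\in D}\phi(\ve)\,\phi_e$ thus lies in~$\vC(G)$. It agrees with $\phi$ on the chords, so it equals $\phi$ by (i) and~(ii).
\end{proof}

Next, we show that a single loop can take arbitrary values on the chords. The loop will tour~$T$, and on reaching a vertex it will run round the circles $\gamma_e$ based there as often as required. The timetable of this tour does not depend on the values prescribed; this will be used in Section~\ref{kernel}. For $k\in\Z$ we write $\gamma^k$ for the loop that runs $k$ times round~$\gamma$, backwards if $k<0$.

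\begin{lemma}\label{tour}
There are intervals $J_e\subseteq[0,1]$ $(e\in D)$ with disjoint interiors that have the following property. For every $\lambda\colon D\to\Z$ there is a loop $\tau_\lambda$ in~$|G|$, based at~$r$, which for each chord $e$ runs through $\gamma_e^{\lambda(e)}$ on~$J_e$ and avoids the interior of $e$ at all other times.
\end{lemma}

\begin{proof}
We assign closed intervals $I_v$ to the vertices recursively, starting with $I_r=[0,1]$. Given~$I_v$, divide it into finitely many closed intervals of equal length, to be used in the following order:
\begin{itemize}
\item one interval on which $\tau_\lambda$ rests at~$v$;
\item for each chord $e$ with lower endvertex~$v$, an interval $J_e$ on which $\tau_\lambda$ runs through~$\gamma_e^{\lambda(e)}$;
\item for each child $u$ of $v$ in~$T$, three consecutive intervals: on the first, $\tau_\lambda$~goes up the tree edge from $v$ to~$u$; the second is~$I_u$; on the third, $\tau_\lambda$~goes back down to~$v$.
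\end{itemize}
All these intervals are chosen independently of~$\lambda$. Call those other than the $I_u$ \emph{pieces}. Each $I_v$ begins and ends with a piece, and $\tau_\lambda$ maps both its endpoints to~$v$. So the definitions on adjacent pieces agree. Every point of a piece has a neighbourhood in $[0,1]$ covered by at most two pieces, so $\tau_\lambda$ is continuous there.

A point $t$ that lies in no piece lies in the interior of $I_v$ for all the vertices $v$ of a unique ray $R\subseteq T$ starting at~$r$. Let $\tau_\lambda(t)$ be the end of~$R$. Now $\tau_\lambda$ is defined everywhere, and $\tau_\lambda(I_v)\subseteq X_v$ for every vertex~$v$. By~\eqref{small}, $\tau_\lambda$~is therefore continuous also at these points~$t$.
\end{proof}

The first assertion of Theorem~\ref{main} follows. By Lemma~\ref{balanced}\,(i) and~(iii) we have $\im f\subseteq\vC(G)$. Conversely, given $\phi\in\vC(G)$, put $\lambda(e):=\phi(\ve)$ for all $e\in D$. Then $f([\tau_\lambda])$ and $\phi$ are balanced and agree on the chords, so they are equal.

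\section{\boldmath Deciding when $f$ is injective}\label{kernel}

Distinct chords $e$ give distinct finite circuits~$\gamma_e$. Conversely, by Lemma~\ref{balanced} an oriented circuit is determined by its values $0,\pm1$ on the chords. Hence $G$ has only finitely many finite circuits if and only if $D$ is finite. The next two lemmas therefore complete the proof of Theorem~\ref{main}. We take the essential one first.

\begin{lemma}\label{infinite}
If $D$ is infinite, then $f$ is not injective.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tour} with the constant functions $1$ and~$-1$, and let $\rho$ be the loop $\tau_1$ followed by~$\tau_{-1}$. Then $f([\rho])$ vanishes on the chords, so $f([\rho])=0$ by Lemma~\ref{balanced}. We show that $[\rho]\ne0$.

Suppose that $[\rho]=0$. By~(F2) there are finitely many loops $\alpha_1,\dots,\alpha_n$ at $r$ such that $\langle\rho\rangle$ is a product of commutators of the~$\langle\alpha_i\rangle$. As $D$ is infinite, there are distinct chords $d,e$ with
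\begin{equation}\label{parity}
f([\alpha_i])(\vec d\,)\equiv f([\alpha_i])(\ve)\pmod 2\qquad\text{for all }i=1,\dots,n.
\end{equation}
Name them so that $J_d$ comes before~$J_e$.

The map $q:=(f_{\vec d},f_{\ve})$ sends $|G|$ to the figure eight $(S^1\times\{0\})\cup(\{0\}\times S^1)$. By~(F3), its fundamental group is free on the classes $a$ and $b$ of these two circles. By Lemma~\ref{tour} we have $q_*\langle\tau_\lambda\rangle=a^{\lambda(d)}b^{\lambda(e)}$ for every~$\lambda$, so
$$q_*\langle\rho\rangle=ab\,a^{-1}b^{-1}.$$
The exponent sums of $a$ and $b$ in $q_*\langle\alpha_i\rangle$ are the winding numbers of the two coordinates of $q\circ\alpha_i$, which are the two sides of~\eqref{parity}. Hence every $q_*\langle\alpha_i\rangle$ is a word of even length.

Now map the free group to $S_3$ by $a\mapsto(1\,2)$ and $b\mapsto(2\,3)$. Every $\langle\alpha_i\rangle$ becomes an even permutation. The even permutations in $S_3$ commute, so $\langle\rho\rangle$ becomes the identity. But $\langle\rho\rangle$ becomes the commutator of $(1\,2)$ and~$(2\,3)$, which do not commute. This is a contradiction.
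\end{proof}

\begin{lemma}\label{finite}
If $D$ is finite, then the classes $[\gamma_e]$ $(e\in D)$ generate $H_1(|G|)$, and $f$ is injective.
\end{lemma}

\begin{proof}
Choose $m$ so that the finite connected subgraph $K$ induced by the vertices of height at most $m$ contains all the chords. Then $G$ consists of $K$ with finitely many trees attached. So every end contains exactly one ray of $T$ starting at~$r$, and the sets $X_v$ with $v$ on this ray are neighbourhoods of that end.

Extend the height function linearly over the edges of~$T$, and give the ends height~$\infty$. For $s\in[m,\infty]$, let $p_s\colon|G|\to|G|$ fix $K$ and all points of height at most~$s$, and move every other point down $T$ to height~$s$ (an end moving along its ray). Clearly $(x,s)\mapsto p_s(x)$ is continuous on $G\times[m,\infty]$. Consider an end~$\omega$, and a vertex $v$ of height $k>m$ on its ray. For $s\le k$, the map $p_s$ sends all of $X_v$ to the point~$p_s(v)$. As $k$ can be arbitrarily large, this gives continuity at $(\omega,s)$ for all finite~$s$. For $s\ge k$ we have $p_s(X_v)\subseteq X_v$, which by~\eqref{small} gives continuity at~$(\omega,\infty)$.

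Thus $|G|$ deformation retracts onto~$K$. By (F2) and~(F3), every $h\in H_1(|G|)$ therefore has the form $\sum_{e\in D}\lambda_e[\gamma_e]$. Since $f(h)(\ve)=\lambda_e$ for every chord~$e$, we have $f(h)=0$ only if $h=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Coefficients modulo 2}

Graph theorists usually work with the unoriented topological cycle space~$\C(G)$, the reduction of $\vC(G)$ modulo~2. As noted in~\cite{DS}, the theorem holds for this space too. Our proof needs only one change, the symmetries of a square replacing those of a triangle. Recall that $H_1(|G|;\FF_2)=H_1(|G|)/2H_1(|G|)$, by the universal coefficient theorem.

\begin{corollary}
The map $H_1(|G|;\FF_2)\to\C(G)$ induced by $f$ is surjective. It is injective if and only if $G$ has only finitely many finite circuits.
\end{corollary}

\begin{proof}
Surjectivity follows from Theorem~\ref{main}. If $D$ is finite and all values of $f(h)$ are even, then so are all the $\lambda_e$ in the proof of Lemma~\ref{finite}, and $h\in2H_1(|G|)$.

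If $D$ is infinite, we show that $[\rho]\notin2H_1(|G|)$ for the loop $\rho$ from Lemma~\ref{infinite}. Otherwise $\langle\rho\rangle$ is a product of commutators and squares of finitely many classes~$\langle\alpha_i\rangle$. Choose $d$, $e$ and $q$ as before, but now let $a\mapsto(1\,2\,3\,4)$ and $b\mapsto(1\,3)$. These odd permutations do not commute. They generate a dihedral group of order~8, whose even permutations form a group isomorphic to~$\Z_2\times\Z_2$. The $\langle\alpha_i\rangle$ are mapped into this subgroup, so their commutators and squares are mapped to the identity, while $\langle\rho\rangle$ is not. This is again a contradiction.
\end{proof}

\end{document}
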